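\documentclass[oneside]{amsart}
\usepackage[letterpaper, total={6.5in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ff}{\mathfrak{X}_{\mu,\mathrm{ex}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\UC}{U_{\mathfrak{C}}}
\newcommand{\UR}{U_{\mathfrak{R}}}
\newcommand{\UI}{U_{\mathfrak{I}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
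\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exact Euler flows from a linear transport equation]
{Exact non-stationary Euler flows \\ from a linear transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Heslin and Preston on exact
time-periodic solutions of the incompressible Euler equations in two and three
dimensions. On any translate of an eigenspace of the inertia operator, the
vorticity equation is a linear transport equation with real coefficients. The
complex, real and linearized solutions therefore all follow by superposition.
When the transporting field is Killing, the same identity gives the pressure in
closed form, while an example shows that in general the pressure can be
multivalued. We also give short proofs of the abundance of these solutions and of
the Euler-Arnold version of the construction.
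\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity $u$ and pressure $p$ of an ideal fluid filling a Riemannian manifold
obey the Euler equations
\begin{equation}\label{euler}
    \partial_t u+\nabla_u u=-\nabla p,\qquad \diver u=0.
\end{equation}
Since Arnold \cite{Arnold}, their solutions have been studied as geodesics of
volume-preserving diffeomorphisms, and their nonlinearity has been expressed
through the Lie bracket of vector fields. We refer to \cite{AK} for this theory.

Several of the best-known time-dependent solutions consist of a rigid rotation
plus a wave of arbitrary amplitude. On the two-sphere these are the
Rossby-Haurwitz waves, whose nonlinear form is due to Craig \cite{Craig}. In flat
three-dimensional space they include the helical waves of Dritschel
\cite{Dritschel} and the spherical oscillations of Vi\'udez \cite{Viudez}. Heslin
and Preston \cite{HP} recently found a construction of this kind on Riemannian
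manifolds. Their main theorem \cite[Theorem 2.2]{HP} starts with a steady flow
$u_0$ and a joint eigenfield of three operators, one of which is the inertia
operator $\A$. It produces a complex solution, a real solution, and a solution of
the linearized equation.

Our proof of this theorem rests on one observation. If $U-u_0$ is an eigenfield of
$\A$ with eigenvalue $\alpha$, then $\alpha U-\A U$ is a fixed field $Y$,
independent of $U$. The quadratic term $[U,\A U]$ of the vorticity equation is then
equal to the linear term $[Y,U]$, and solutions can be added.

The proof in \cite{HP} is a direct calculation in stages. It expands the quadratic
term on the complex curve, splits the equation into a coupled nonlinear system for
the real and imaginary parts, and shows that the extra term in that system
vanishes. Linearity replaces all three stages. We likewise obtain the abundance of
solutions \cite[Proposition 2.6 and Theorem 2.7]{HP} without the integral identity
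\cite[Lemma A.1]{HP}, which needs a separate argument in each dimension. No result
of \cite{HP} is used below.

The observation has classical antecedents. On the sphere, Rossby-Haurwitz waves
are derived from an affine relation between vorticity and stream function in a
rotating frame; see Constantin and Germain \cite{CG}. Dritschel \cite{Dritschel}
reduces helical Beltrami disturbances of a rigid rotation to a linear equation,
and Prugger and Rademacher \cite{PR} study linear spaces of plane-wave solutions.
Our contribution is to use this idea with no symmetry assumption on $u_0$ or on the
metric, where it yields the whole theorem.

One point of interpretation should be stated at the outset. In \cite{HP} the Euler
equations are identified with their vorticity form, equation \eqref{vorticity}
below, and the theorem is proved for that form. We prove the same statement. The
two forms are known to differ on manifolds with nontrivial first cohomology
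\cite{GGK,Yin}, and Example \ref{counter} shows that the theorem would be false in
general if a single-valued pressure were required. In the Killing setting, which
contains every example in \cite{HP}, we prove that a single-valued pressure exists
and give a formula for it.

Section \ref{hydro} proves the main theorem and the abundance of solutions. Section
\ref{pressure} treats the pressure and gives examples, and Section \ref{EA} carries
the superposition argument over to Lie groups. Section \ref{future} poses a
question. Appendix \ref{appendix} contains standard spectral theory that is needed
only for abundance.

\section{Ideal Hydrodynamics}\label{hydro}

Throughout, $(M,g)$ is a compact, connected, oriented Riemannian manifold of
dimension two or three, with volume form $\mu$ and possibly nonempty boundary. We
keep the notation of \cite{HP}. Thus $\ff(M)$ consists of the smooth
divergence-free fields tangent to $\partial M$ that are $L^2$-orthogonal to all
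curl-free fields of that kind. The inertia operator is
\[
    \A u=\begin{cases}
        \Delta u=\big((d\delta+\delta d)u^\flat\big)^\sharp & \dim M=2,\\
        \curl u=(\star\, du^\flat)^\sharp & \dim M=3.
    \end{cases}
\]
For divergence-free fields tangent to $\partial M$, the Euler equations in
vorticity form are
\begin{equation}\label{vorticity}
    \partial_t\A u+[u,\A u]=0.
\end{equation}
This is equation (2.5) of \cite{HP}; its derivation is recalled in Section
\ref{pressure}. The coadjoint operator of a field $u_0$ is
\[
    K_{u_0}v=\A^{-1}[v,\A u_0],
\]
where $\A^{-1}$ is the right inverse of $\A$ described in Appendix \ref{appendix}.
All operations extend to complex fields linearly or bilinearly. For $\alpha\in\R$
we write
\[
    \E_\alpha=\{\q\in\C\otimes\ff(M):\A\q=\alpha\q\}.
\]
Since $\A$ and $\alpha$ are real, $\E_\alpha$ contains the real and imaginary parts
of its elements.

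\begin{theorem}[Heslin and Preston {\cite[Theorem 2.2]{HP}}]\label{main}
Let $u_0\in\ff(M)$ be steady, meaning that $[u_0,\A u_0]=0$. Suppose that a nonzero
field $\q=v+iw$, with $v,w\in\ff(M)$, satisfies
\begin{equation}\label{eigen}
    K_{u_0}\q=-i\lambda\q,\qquad \A\q=\alpha\q,\qquad [u_0,\q]=i\zeta\q
\end{equation}
for some $\lambda,\alpha,\zeta\in\R$, and put $\varpi=\lambda-\zeta$. Then both
\[
    \UC(t)=u_0+e^{i\varpi t}\q\qquad\text{and}\qquad
    \UR(t)=\re\UC(t)=u_0+\cos(\varpi t)v-\sin(\varpi t)w
\]
solve the Euler equations \eqref{vorticity}, and
\[
    \UI(t)=\im\UC(t)=\sin(\varpi t)v+\cos(\varpi t)w
\]
solves their linearization at $\UR$. The solution $\UR$ is stationary exactly when
$\lambda=\zeta$.
\end{theorem}

\begin{proof}
Put $Y=\alpha u_0-\A u_0$. Every $U\in u_0+\E_\alpha$ satisfies $\A U=\alpha U-Y$.
Along any curve in $u_0+\E_\alpha$ we therefore have
\begin{equation}\label{key}
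    \partial_t\A U+[U,\A U]=\alpha\,\partial_tU+[Y,U].
\end{equation}
The right side is linear in $U$, with real coefficients. It vanishes on $u_0$,
which is steady, and on $e^{i\varpi t}\q$, because
\[
    [Y,\q]=\alpha[u_0,\q]+\A K_{u_0}\q=-i\alpha\varpi\q.
\]
Hence $\UC$ solves \eqref{vorticity}, and so does $\UR+s\UI$ for every $s\in\R$.
Evaluating and differentiating at $s=0$ gives the claims about $\UR$ and $\UI$.
Since $\q\neq0$, the formula for $\UR$ is constant in $t$ exactly when $\varpi=0$.
\end{proof}

\begin{remark}
The argument is local, and the only property of $\A^{-1}$ it uses is
$\A\A^{-1}=\mathrm{Id}$. The first and third conditions in \eqref{eigen} enter only
through the single relation $[Y,\q]=-i\alpha\varpi\q$.
\end{remark}

Next we show that fields satisfying \eqref{eigen} are plentiful. As in \cite{HP},
we call a field Killing if it generates a flow of isometries of $M$.

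\begin{theorem}[{\cite[Proposition 2.6 and Theorem 2.7]{HP}}]\label{abundance}
Suppose that $X\in\ff(M)$ and $\A X$ are both Killing. Then $X$ is steady, and
$\C\otimes\ff(M)$ has an $L^2$-orthonormal basis of fields $\q=v+iw$ satisfying
\eqref{eigen} with $u_0=X$ and $\alpha\neq0$. Each of these infinitely many fields
gives the solutions
\[
    X+\rho\cos(\sigma+\varpi t)v-\rho\sin(\sigma+\varpi t)w,
    \qquad \rho\geq0,\quad\sigma\in\R.
\]
\end{theorem}

\begin{proof}
The flow of $X$ commutes with $\A$, so $[X,\A X]=\A[X,X]=0$. By Lemma
\ref{spectral}, it is enough to find a basis of each eigenspace
$E=\ker(\A^{-1}-\alpha^{-1})\subset\E_\alpha$, and $E$ is finite-dimensional. The
flows of $X$ and $\A X$ are commuting groups of isometries, so they act on $E$ by
commuting unitary maps. Thus $E$ has an orthonormal basis of fields with
\[
    [X,\q]=i\zeta\q,\qquad [\A X,\q]=i\alpha\lambda\q,\qquad \zeta,\lambda\in\R.
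\]
For these, $K_X\q=\A^{-1}(-i\alpha\lambda\q)=-i\lambda\q$. Now apply Theorem
\ref{main} to $\rho e^{i\sigma}\q$.
\end{proof}

\section{Two- and Three-Dimensional Fluids}\label{pressure}

The proof of the main theorem is complete. This section addresses the further
question of when its solutions satisfy \eqref{euler} with a globally defined
pressure.

\subsection{The pressure}
A divergence-free field $u$ solves \eqref{euler} precisely when the one-form
\begin{equation}\label{force}
    F(u)=(\partial_tu+\nabla_uu)^\flat
        =\partial_tu^\flat+\iota_u\,du^\flat+\tfrac12\,d\big(g(u,u)\big)
\end{equation}
equals $-dp$. The definition of $\A$ gives
\begin{equation}\label{forms}
    du^\flat=\iota_{\A u}\mu\quad(\dim M=3),\qquad\quad
    du^\flat=\omega\mu,\quad d\omega=\iota_{\A u}\mu\quad(\dim M=2),
\end{equation}
where $\omega$ is the scalar vorticity. For the last identity, note that
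$\iota_{\A u}\mu=\star\,\delta du^\flat=-\star\star\,d\omega=d\omega$. We also have
\[
    dF(u)=(\partial_t+\mathcal{L}_u)\,du^\flat,\qquad
    (\partial_t+\mathcal{L}_u)\,\iota_{\A u}\mu=\iota_{\partial_t\A u+[u,\A u]}\,\mu.
\]
Hence \eqref{vorticity} says that $dF(u)=0$ in dimension three, and that
$\star\,dF(u)=\partial_t\omega+u(\omega)$ is constant in space in dimension two.

\begin{remark}\label{local}
On a closed surface this constant is zero, by integration. On a surface with
boundary, eigenfields are taken in \cite{HP} to have Dirichlet eigenfunctions as
stream functions. For the solutions of Theorem \ref{main}, $\omega|_{\partial M}$
is then the boundary vorticity of $u_0$, and evaluation at a maximum point of
$\omega|_{\partial M}$ shows that the constant is again zero. In all cases, then,
a pressure exists locally, and it exists globally if $H^1(M;\R)=0$.
\end{remark}

In the Killing setting no topological assumption is needed.

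\begin{theorem}\label{explicit}
Let $u_0\in\ff(M)$ and $\alpha\neq0$, and suppose that $Z=u_0-\alpha^{-1}\A u_0$
satisfies $\mathcal{L}_Zg=0$. Then every solution $U$ of \eqref{vorticity} with
values in $u_0+\E_\alpha$ solves \eqref{euler}, with
\[
    p=g(Z,U)-\tfrac12\,g(U,U)-
    \begin{cases}\omega^2/(2\alpha) & \dim M=2,\\ 0 & \dim M=3,\end{cases}
\]
where $\omega$ is the scalar vorticity of $U$.
\end{theorem}

\begin{proof}
By \eqref{key}, $\partial_tU=-[Z,U]$. Since $\mathcal{L}_Zg=0$, this gives
$\partial_tU^\flat=-\mathcal{L}_ZU^\flat=-\iota_Z\,dU^\flat-d\big(g(Z,U)\big)$.
Substituting in \eqref{force} and using $U-Z=\alpha^{-1}\A U$, we get
\[
    F(U)=\alpha^{-1}\iota_{\A U}\,dU^\flat+d\big(\tfrac12\,g(U,U)-g(Z,U)\big).
\]
By \eqref{forms}, $\iota_{\A U}\,dU^\flat$ is zero in dimension three and
$\omega\,d\omega$ in dimension two.
\end{proof}

This applies to every solution in Theorem \ref{abundance}. Applying it to
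$\UR+s\UI$ and differentiating in $s$ gives the linearized pressure as well.

\subsection{Examples}
Let $X$ be as in Theorem \ref{abundance}, and let $\gamma_Z$ be the flow of the
Killing field $Z=X-\alpha^{-1}\A X$. By \eqref{key} and Theorem \ref{explicit},
\[
    U(t)=X+\gamma_Z(t)_*v
\]
solves \eqref{euler} for every real $v\in\E_\alpha$. The velocity field moves
rigidly along $Z$, and the frequencies can be read off from $Z$.

\begin{example}[Rossby-Haurwitz and Kelvin waves]
On the round two-sphere, or on a geodesic disk of constant curvature $\kappa$, the
rotation $X=\partial_\theta$ has $\Delta X=2\kappa X$, so
$Z=(1-2\kappa/\alpha)\partial_\theta$. On the round three-sphere, a Hopf field with
$\curl X=2X$ gives $Z=(1-2/\alpha)X$. On the flat solid torus $D^2\times S^1$ we
have $\curl\partial_\theta=2\partial_z$, so
$Z=\partial_\theta-(2/\alpha)\partial_z$, and a mode proportional to
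$e^{i(n\theta+mz)}$ has $\varpi=2m/\alpha-n$. These agree with the frequencies for
the spheres and the solid torus in \cite[Sections 3 and 4]{HP}.
\end{example}

The next example shows that \eqref{vorticity} cannot be replaced by \eqref{euler}
in Theorem \ref{main}, even when $u_0$ itself has a single-valued pressure.

\begin{example}[A multivalued pressure on a torus]\label{counter}
On $\R^2/(2\pi\mathbb{Z})^2$ take
\[
    g=\frac{dx^2}{a(x)}+a(x)\,dy^2,\qquad a(x)=\frac{8+\cos x}{2+\cos x},
    \qquad\mu=dx\wedge dy.
\]
A field $u=f(x)\partial_y$ with $f$ of mean zero has a stream function, so it lies
in $\ff(M)$. From \eqref{force} and \eqref{forms},
\[
    \A u=-(af)''\,\partial_y,\qquad F(u)=-\tfrac12\,a'f^2\,dx.
\]
Let $u_0=\cos x\,\partial_y$ and $\q=v=(2+\cos x)\sin x\,\partial_y$. Then
$\A v=4v$. All fields of the form $f(x)\partial_y$ commute, so the hypotheses of
Theorem \ref{main} hold with $\lambda=\zeta=0$, and $\UR=u_0+v$. Since
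$a'=6\sin x/(2+\cos x)^2$ is odd, both $F(u_0)$ and $F(v)$ are exact. The cross
term, however, gives
\[
    \oint_{y=0}F(\UR)=-6\int_0^{2\pi}\frac{\sin^2x\,\cos x}{2+\cos x}\,dx
    =3\int_0^{2\pi}\frac{\sin^2x\,\cos^2x}{2+\cos x}\,dx>0,
\]
where in the second step we added $3\int_0^{2\pi}\sin^2x\,\cos x\,dx=0$. Thus
$F(\UR)$ is closed but not exact.
\end{example}

\section{The Euler-Arnold Framework}\label{EA}

Consider a Lie group whose Lie algebra $\g$ carries an inner product, and write
$\ad^\star_u$ for the adjoint of $\ad_u$. In infinite dimensions we assume, as in
\cite{HP}, that these adjoints and the one-parameter subgroup $\gamma_X$ below
exist. The Euler-Arnold equation is
\begin{equation}\label{eulerarnold}
    \partial_tU+\ad^\star_UU=0.
\end{equation}
Part (i) of the next theorem is the change of frame of Heslin and Preston. After
this change, part (ii) follows by the same superposition as before.

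\begin{theorem}[{\cite[Theorems 5.2 and 5.7]{HP}}]\label{general}
Let $X\in\g$ satisfy $\ad^\star_X=-\ad_X$, and put $R_t=\Ad_{\gamma_X(t)}$.
\begin{enumerate}
\item[(i)] The curve $U=X+R_tV$ solves \eqref{eulerarnold} exactly when
\begin{equation}\label{coriolis}
    \partial_tV+\ad^\star_VX+\ad^\star_VV=0,
\end{equation}
and it is stationary exactly when $\partial_tV=\ad^\star_XV$.
\item[(ii)] Let $\q=v+iw\in\C\otimes\g$ satisfy $\ad^\star_{\q}X=-i\lambda\q$ and
$\ad^\star_{\q}\q=0$, with $\lambda\in\R$. Then $Q=ce^{i\lambda t}\q$ solves
\eqref{coriolis} for every $c\in\C$. If also $\ad^\star_ww=0$, then
$U=X+R_t\re Q$ solves \eqref{eulerarnold}, and $R_t\im Q$ solves the linearization
at $U$. The solution $U$ is stationary for all $c$ exactly when
$\ad^\star_X\q=i\lambda\q$. If $\lambda\neq0$, it suffices to test one $c\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Lie algebra automorphisms $R_t$ fix $X$, and they are isometries because
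their generator $\ad_X$ is skew. They therefore preserve $\ad^\star$. Writing
$U=R_t(X+V)$, we obtain
\[
    \partial_tU=R_t\big(\partial_tV-\ad^\star_X(X+V)\big),\qquad
    \ad^\star_UU=R_t\ad^\star_{X+V}(X+V).
\]
The sum of these identities gives the first claim. The first identity gives the
second claim, as $\ad^\star_XX=0$.

(ii) The curve $Q$ solves the real linear equation $\partial_tV+\ad^\star_VX=0$,
and hence so does $\re Q+s\im Q$ for all $s\in\R$. The remaining term
$\ad^\star_VV$ of \eqref{coriolis} vanishes on $\C\q$. If $\ad^\star_ww=0$, the real
and imaginary parts of $\ad^\star_{\q}\q=0$ show that it vanishes on the whole span
of $v$ and $w$. By (i), $U+sR_t\im Q$ then solves \eqref{eulerarnold} for every
$s$, and we evaluate and differentiate at $s=0$. Finally, by (i), $U$ is stationary
exactly when
\[
    \re\big(ce^{i\lambda t}(i\lambda\q-\ad^\star_X\q)\big)=0\quad\text{for all }t.
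\]
This is equivalent to $\ad^\star_X\q=i\lambda\q$ as soon as $ce^{i\lambda t}$ takes
two values that are linearly independent over $\R$.
\end{proof}

\begin{remark}
When $\lambda=0$, the stationarity criterion must refer to all $c$. On the flat
two-torus, with $X=\partial_x$, $v=\sin y\,\partial_x$ and $w=\sin x\,\partial_y$,
the solution is stationary for $c=1$ but not for $c=i$.
\end{remark}

\section{Future Directions}\label{future}

The solution in Example \ref{counter} is stationary. We do not know whether
\eqref{eigen} together with $\varpi\neq0$ always forces the pressure to be
single-valued. By Theorem \ref{explicit}, it would be enough to show that these
conditions imply $\mathcal{L}_Zg=0$. This is close to the question in
\cite[Section 6]{HP} of whether Killing fields are essential to the construction.

\appendix

\section{Auxiliary Spectral Results}\label{appendix}

The following lemma is standard. For the three-dimensional case see
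\cite{Gerner} and \cite[Appendix B]{PPP}, which also study the action of a Killing
field on curl eigenfields. We include the usual argument for completeness.

\begin{lemma}\label{spectral}
The operator $\A$ has a right inverse $\A^{-1}\colon\ff(M)\to\ff(M)$ that commutes
with orientation-preserving isometries. Its eigenvalues are real, nonzero and of
finite multiplicity, and $\ff(M)$ has an $L^2$-orthonormal basis of its
eigenfields.
\end{lemma}

\begin{proof}
We use three facts from Hodge theory on compact manifolds with boundary; see
\cite[Chapter 2]{Schwarz} and \cite[Section 5.9]{Taylor}. Here $k\geq0$ is any
integer.
\begin{enumerate}
\item[(a)] Each smooth field $b$ is the $L^2$-orthogonal sum of a field
$Pb\in\ff(M)$ and a smooth curl-free field. The projection $P$ is bounded in $H^k$.
\item[(b)] In dimension two, $\ff(M)$ consists of the fields
$\nabla^\perp\psi=(\star\,d\psi)^\sharp$ with $\psi|_{\partial M}=0$. In dimension
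three, it consists of the fields $\curl b$ with $b$ normal to $\partial M$.
\item[(c)] Every $u\in\ff(M)$ satisfies $\|u\|_{H^{k+1}}\leq C_k\|du^\flat\|_{H^k}$.
\end{enumerate}

In dimension two, set $\A^{-1}\nabla^\perp\psi=\nabla^\perp\Delta^{-1}\psi$. Here
$\Delta^{-1}$ is the Dirichlet inverse, or the inverse on functions of mean zero if
$M$ is closed. Since $\|\nabla^\perp\psi\|_{L^2}=\|d\psi\|_{L^2}$, the claim is the
spectral theorem for the scalar Laplacian.

In dimension three, set $\A^{-1}\curl b=Pb$ for $b$ normal to $\partial M$. By (a)
and (c), this is the only element of $\ff(M)$ whose curl is $\curl b$. Hence
$\A^{-1}$ is well defined and commutes with orientation-preserving isometries. It is
symmetric, since for $b,b'$ normal to $\partial M$ Green's formula gives
\[
    \langle Pb,\curl b'\rangle=\langle b,\curl b'\rangle
    =\langle\curl b,b'\rangle=\langle\curl b,Pb'\rangle.
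\]
By (c) and Rellich's theorem, it extends to a compact self-adjoint operator on the
$L^2$-closure of $\ff(M)$. The extension is still a right inverse of $\curl$, so it
is injective. By (a) and (c) it gains one Sobolev derivative, so its eigenfields
are smooth. The spectral theorem for compact operators finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des
groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des
fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{AK} V.~I. Arnold and B.~A. Khesin, \emph{Topological methods in
hydrodynamics}, 2nd ed., Springer, 2021.

\bibitem{CG} A. Constantin and P. Germain, \emph{Stratospheric planetary flows from
the perspective of the Euler equation on a rotating sphere}, Arch. Ration. Mech.
Anal. \textbf{245} (2022); arXiv:2109.08797.

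\bibitem{Craig} R.~A. Craig, \emph{A solution of the nonlinear vorticity equation
for atmospheric motion}, J. Meteorology \textbf{2} (1945).

\bibitem{Dritschel} D.~G. Dritschel, \emph{Generalized helical Beltrami flows in
hydrodynamics and magnetohydrodynamics}, J. Fluid Mech. \textbf{222} (1991),
525--541.

\bibitem{Gerner} W. Gerner, \emph{Existence and structure of symmetric Beltrami
flows on compact $3$-manifolds}, arXiv:2006.14507.

\bibitem{GGK} C. Grotta-Ragazzo, B. Gustafsson and J. Koiller, \emph{On the
interplay between vortices and harmonic flows: Hodge decomposition of Euler's
equations in 2d}, Regul. Chaotic Dyn. \textbf{29} (2024), 241--303.

\bibitem{HP} P. Heslin and S.~C. Preston, \emph{Exact non-stationary solutions of
the Euler equations in two and three dimensions}, arXiv:2602.13929.

\bibitem{PPP} D. Peralta-Salas, D. Perrella and D. Pfefferl\'e, \emph{Asymmetry of
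curl eigenfields solving Woltjer's variational problem}, arXiv:2506.21243.

\bibitem{PR} A. Prugger and J.~D.~M. Rademacher, \emph{Explicit superposed and
forced plane wave generalized Beltrami flows}, arXiv:2003.07824.

\bibitem{Schwarz} G. Schwarz, \emph{Hodge decomposition: a method for solving
boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial differential equations I: basic
theory}, 2nd ed., Springer, 2011.

\bibitem{Viudez} A. Vi\'udez, \emph{Exact solutions of time-dependent oscillations
in multipolar spherical vortices}, J. Fluid Mech. \textbf{949} (2022).

\bibitem{Yin} H. Yin, M.~S. Nabizadeh, B. Wu, S. Wang and A. Chern, \emph{Fluid
cohomology}, ACM Trans. Graph. \textbf{42} (2023).

\end{thebibliography}

\end{document}
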